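\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title[An isogeny theorem for elliptic surfaces]{An isogeny theorem for elliptic surfaces with large cyclic and dihedral groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a non-isotrivial elliptic fibration over a number field, without rotational symmetry, and the surfaces $X_n$ obtained by the base change $t=u^n$. We fix a good prime $p$ and take $n$ large and prime to $p$. We prove that the eigenspaces of the faithful characters of $\Z/n\Z$ in the $p$-adic cohomology of $X_n$, modulo the trivial lattice, are irreducible under every open subgroup of the Galois group.

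We then show that every Galois homomorphism between two such spaces comes from an isogeny of the fibrations. This reduces the Tate conjecture for products of two of these surfaces to finitely many levels. If the conductor has degree at least $64$ outside $0$ and $\infty$, the derived Lie algebra of the Galois image is special linear, except in the presence of a dihedral symmetry, where it is orthogonal or symplectic. The fibrations are not assumed to be generic.
\end{abstract}

\maketitle

\section{Introduction}
The base change $t=u^n$ of an elliptic fibration $\E$ on $\PP^1$ gives a surface $X_n$ with an automorphism $\sigma_n$ of order $n$. Garbagnati \cite{Ga} studies the case where $X_n$ is a K3 surface and $\sigma_n$ is symplectic, which forces $n\leq 6$. The part of $H^2(X_n)$ moved by $\sigma_n$ is then algebraic, and for a generic member of the family it is the Mordell--Weil lattice. She also considers quotients by torsion sections, and involutions which generate a dihedral group together with $\sigma_n$.

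For larger $n$ the algebraic part of $H^2(X_n)$ has been studied in connection with the rank problem, by Stiller \cite{St}, Fastenberg \cite{Fa} and Park \cite{Pa} among others. It was recently shown that the Mordell--Weil group stabilizes in the tower \cite{MW}. So the new cohomology is eventually transcendental, up to fibre components, and one wants to know its structure. Does it split? When do two surfaces share a piece of it, and is this always explained by a rational map? For K3 surfaces and Hodge structures the last question is due to Shafarevich (cf.\ \cite{Ma}).

Here we answer these questions for the Galois representations. For abelian varieties, semisimplicity and the isogeny theorem are due to Faltings \cite{F1}. The Kuga--Satake construction carries part of his results over to surfaces with $p_g=1$ \cite{An,Mo}, but it does not apply to $X_n$, whose geometric genus grows linearly with $n$. Van Geemen and Top \cite{GT} constructed Galois representations from cyclic base changes of small degree. Irreducibility and the Tate conjecture for divisors are proved for particular families of elliptic surfaces in \cite{DW,DWW}. Large monodromy groups of twisted cohomology are known when the character varies over a finite field \cite{Kz} or when the variety moves in a family \cite{LS}. Our statements concern a single fibration and each single character of large order.

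In {\it Section \ref{s:back}} we define the eigenspaces $T(r)$, $r\in\Q/\Z$, of the automorphisms $\sigma_n$. With finitely many exceptions their dimension is the degree $d$ of the conductor of $\E$ on $\C^*$. In {\it Section \ref{s:hodge}} we write their Hodge filtration as a function of two copies of $r$, one real and one algebraic. We prove that it is stable on average when only the real copy moves. In {\it Section \ref{s:frob}} we let the algebraic copy vary in $\Z_p$, and we show that iterating the crystalline Frobenius separates the two copies (Proposition \ref{p:transfer}). This is the main step.

The results follow in the next three sections. Let $\E$, $\E'$ be non-isotrivial and primitive (Definition \ref{d:prim}; for a given surface this excludes finitely many choices of the two branch points). Fix a good prime $p$, let $r,r'$ have order prime to $p$, and let the order of $r$ be large. In {\it Section \ref{s:irr}} we prove that $T(r)$ is irreducible under every open subgroup of the Galois group (Theorem \ref{t:irr}). In {\it Section \ref{s:isog}} we prove our main result, Theorem \ref{t:isog}: {\it a nonzero Galois homomorphism $T(r)\to T'(r')$ is a multiple of the map induced by an isogeny between $\E(t)$ and $\E'(at^{\pm1})$, or its quadratic twist by $t$.} So the constructions used in \cite{Ga}, quotients by torsion and automorphisms of the base, account for all coincidences. Corollary \ref{c:tate} draws the consequences for the Tate conjecture on $X_n\times X'_m$. In {\it Section \ref{s:image}} we determine the derived Lie algebra of the Galois image for $d\geq64$, up to the sign of an invariant bilinear form (Theorem \ref{t:image}). {\it Section \ref{s:final}} contains an example and says what remains open.

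Several ideas are borrowed. The difference equations are the Mellin transforms of Loeser and Sabbah \cite{LoS}. The analytic dependence of Frobenius on the character is Dwork's Boyarsky principle \cite{Dw}. The use of purity to control the Hodge numbers of a subrepresentation comes from \cite{F1,LV}. Szemer\'edi's theorem is applied to zeros of recurrences as in \cite{Be}. The strategies in the proof of Proposition \ref{p:transfer} are modelled on the experts of online learning \cite{BPS}.

\section{Background material}\label{s:back}
\subsection{Cyclic base changes.}
Let $K\subset\Qb\subset\C$ be a number field and let
$$\E:\quad y^2=x^3+A(t)x+B(t),\qquad A,B\in K[t,t^{-1}],$$
be an equation which is minimal at each point of $\C^*$. We always assume that the $j$-invariant is not constant. Let $U\subset\mathbb G_m$ be the locus of smooth fibres. Let $d\geq1$ be the number of singular fibres over $\C^*$, the additive ones being counted twice. We put
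$$\alpha=\min\Big(\frac{\operatorname{ord}_0A}{4},\frac{\operatorname{ord}_0B}{6}\Big),\quad
\beta=\max\Big(\frac{\deg A}{4},\frac{\deg B}{6}\Big),\quad \chi=\beta-\alpha .$$
The monodromy of $\E$ has eigenvalues $e^{\pm2\pi i\alpha}$ at $0$ and $e^{\pm2\pi i\beta}$ at $\infty$.

Let $X_n$ be the minimal elliptic surface of $\E(u^n)$. Fix a prime $p$ and an embedding $\iota:\Qb\to\Qb_p$.

\begin{defi}
Let $r=k/n\in\Q/\Z$. In the orthogonal complement of the trivial lattice in $H^2(X_{n,\Qb},\Qb_p(1))$, let $T(r)$ be the subspace on which $u\mapsto\zeta u$ acts as $\iota(\zeta)^k$ for all $\zeta\in\mu_n$.
\end{defi}

The space $T(r)$ depends only on $r$. It is a representation of $\operatorname{Gal}(\Qb/K(\mu_n))$, pure of weight $0$, with dual $T(-r)$. A {\it Galois homomorphism} will be a linear map commuting with some open subgroup of the Galois group. If $12r\neq0$, the twisted local system has no invariants at $0$ and $\infty$, and the Euler characteristic formula gives $\dim T(r)=d$.

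A basis of $H^{2,0}(X_n)$ is given by the forms
\begin{equation}\label{e:forms}
t^z\,\frac{dt}{t}\wedge\frac{dx}{y},\qquad z\in\tfrac1n\Z,\quad \alpha<z<\beta .
\end{equation}
For real $x\notin\frac1{12}\Z$ let $h(x)$ be the number of points of $x+\Z$ in $(\alpha,\beta)$. Its mean is $\chi$, and its values are $\lfloor\chi\rfloor$ or $\lceil\chi\rceil$. By \eqref{e:forms} and Hodge symmetry, $h(x)+h(-x)\leq d$. Moreover the discriminant has at most $12\chi$ zeros in $\C^*$, counted with multiplicity. Hence
\begin{equation}\label{e:chi}
0<2\chi\leq d\leq12\chi .
\end{equation}

For $a\in\Qb^*$, $\epsilon=\pm1$ and $c\in\frac12\Z$, let $\E^{a,\epsilon,c}$ be the fibration with coefficients $t^{-4c}A(at^\epsilon)$ and $t^{-6c}B(at^\epsilon)$. Its base changes of even degree are isomorphic to those of $\E$, and its eigenspace of index $r$ is identified with $T(\epsilon r+c)$.

\begin{defi}\label{d:prim}
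The fibration $\E$ is {\it primitive} if there is no root of unity $\zeta\neq1$ such that $\E(\zeta t)$ is isogenous to $\E(t)$ over $\Qb(t)$.

Let $\E'$ be a second fibration, with eigenspaces $T'(r')$. A map $T(r)\to T'(r')$ is {\it geometric} if, for some $a,\epsilon,c$ with $r'=\epsilon r+c$, it is a multiple of the isomorphism induced by an isogeny between $\E$ and $\E'^{\,a,\epsilon,c}$ over $\Qb(t)$.
\end{defi}

If no nontrivial rotation preserves $U$, then $\E$ is primitive. A non-isotrivial fibration has at least three singular fibres, so only finitely many automorphisms of $\PP^1$ permute them. Thus it is primitive for all but finitely many choices of the points $0,\infty$. {\it From now on all fibrations are primitive.}

\subsection{The eigenspaces in de Rham cohomology.}
Let $\theta=t\,d/dt$ and $\D=K[t,t^{-1}]\langle\theta\rangle$. The Gauss--Manin connection makes $V=H^1_{dR}(\E_U/U)$ a regular holonomic $\D$-module. It contains the class $\omega$ of $dx/y$. Its local system is absolutely irreducible, so the minimal extension $V_0\subset V$ across the singular points in $\mathbb G_m$ is absolutely simple. The quotient $V/V_0$ is supported at points of $\mathbb G_m$, hence it is free of finite rank over $K[\theta]$.

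Two fibrations with isomorphic complex local systems are isogenous. Indeed the rational homomorphisms between the local systems form a Hodge structure of weight $0$ and dimension one, which must have type $(0,0)$ \cite[Section 4]{D2}.

For $z$ in an extension field of $K$ we extend scalars to that field and put
$$H(z)=t^zV/\theta(t^zV),\qquad N(z)=t^zV_0/\theta(t^zV_0)\subset H(z),\qquad v_z=[t^z\omega].$$
The two spaces depend only on $z$ modulo $\Z$, so $v_{z+i}\in H(z)$ for all $i\in\Z$. If $12z\notin\Z$, then $N(z)$ is the parabolic cohomology of the local system twisted by $t^z$, and has dimension $d$. If moreover $z=k/n$, it is the eigenspace of $\zeta\mapsto\zeta^k$ in $H^2_{dR}(X_n)$ modulo the trivial lattice. The forms \eqref{e:forms} correspond to the vectors $v_z$.

Poincar\'e duality between $N(z)$ and $N(-z)$ is given, up to a constant, by the usual formula $\sum_{P\notin U}\operatorname{Res}_P(\theta^{-1}\xi,\eta)\,dt/t$, where $\theta^{-1}\xi$ is a formal primitive at $P$. The coefficients of these primitives are rational in $z$, so
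\begin{equation}\label{e:pair}
\langle v_{z+i},v_{-z+j}\rangle\in K(z).
\end{equation}

When $z$ is an indeterminate, $N(z)=K(\theta)\otimes_{K[\theta]}V_0$ with $z=-\theta$. Multiplication by $t$ is then the {\it shift} $f(z)v_{z+i}\mapsto f(z+1)v_{z+i+1}$. The simple module $V_0$ embeds in $N(z)$ and meets every nonzero $\D$-submodule. So {\it $V_0$ is the unique simple $\D$-submodule of $N(z)$}.

\section{The Hodge filtration along the tower}\label{s:hodge}

\begin{lemma}\label{l:basis}
Let $z$ be transcendental over $K$. For every $m\geq1$ the vectors $v_z,v_{z+m},\ldots,v_{z+(d-1)m}$ form a basis of $N(z)$.
\end{lemma}
\begin{proof}
By \eqref{e:forms}, $v_c\in N(c)$ for infinitely many rational $c$. The image of $\omega$ in the free $K[\theta]$-module $V/V_0$ is therefore divisible by infinitely many $\theta+c$. Hence $\omega\in V_0$.

Let $[m]$ be the map $t\mapsto t^m$. Over $\C$, the module $[m]^*[m]_*V_0$ is the sum of the translates of $V_0$ by $\mu_m$. These are simple, and pairwise non-isomorphic since $\E$ is primitive. A $\mu_m$-stable submodule is thus zero or everything, and $[m]_*V_0$ is simple. So $\omega$ generates $V_0$ under $\theta$ and $t^{\pm m}$, and the $v_{z+im}$, $i\in\Z$, span $N(z)$.

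Take $e$ minimal such that $v_z,\ldots,v_{z+em}$ are dependent over $K(z)$. The two extreme coefficients of the relation are nonzero. Shifting the relation shows that $e$ vectors span $N(z)$, so $e=d$.
\end{proof}

In particular we have a recurrence
\begin{equation}\label{e:rec}
v_{z+d}=\sum_{j=0}^{d-1}c_j(z)v_{z+j},\qquad c_j\in K(z),\quad c_0\neq0 .
\end{equation}

\begin{lemma}\label{l:rec}
The integers $d-j$ such that $c_j\neq0$ have greatest common divisor $1$. The image of the divisor of $c_0$ in $\Z[\Qb/\Z]$ depends only on $\alpha$ and $\beta$.
\end{lemma}
\begin{proof}
A common divisor $m>1$ would make \eqref{e:rec} a relation among $d/m+1\leq d$ of the vectors in Lemma \ref{l:basis}.

The second statement is a case of the determinant formula of \cite{LoS}, and we recall the argument. The determinant of the shift on $N(z)$ is $\pm c_0$. A change of basis multiplies it by a function $\eta(z+1)/\eta(z)$, whose divisor is zero in $\Z[\Qb/\Z]$. Let $P=\sum_jt^jP_j(\theta)$ be the Picard--Fuchs operator of $\omega$. It gives a recurrence whose extreme coefficients are, up to integer translations and sign, the indicial polynomials at $0$ and $\infty$. Their roots are $\pm\alpha$ and $\pm\beta$ modulo $\Z$. Over $\Qb$, the composition factors of $\D/\D P$ are $V_0$ and modules supported at points $a\neq0$. Such a module gives the recurrence $v_{z+1}=av_z$, which does not contribute to the divisor.
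\end{proof}

Let $\Xi=-\Xi\subset\Qb$ be a finite union of cosets of $\Z$. We choose it to contain $\frac1{12}\Z$, the poles of the $c_j$ and the zeros of $c_0$, and so that \eqref{e:pair} is defined and perfect for $z\notin\Xi$. Since $V_0=\D\omega$, any $d$ consecutive vectors $v_{z+i}$ form a basis of $N(z)$ for $z\notin\Xi$.

\begin{defi}
For real $x\notin\frac1{12}\Z$ and for $z\notin\Xi$ we define a filtration of $N(z)$ by
$$F^1(x,z)=\langle v_{z+i}:\ \alpha<x+i<\beta\rangle,\quad F^0(x,z)=F^1(-x,-z)^\perp,\quad F^{-1}(x,z)=N(z).$$
The {\it degree} of a subspace $W\subset N(z)$ is
$$\deg_xW=\dim(W\cap F^1)+\dim(W\cap F^0)-\dim W .$$
\end{defi}

For $x=z\in\Q$ this is the Hodge filtration of $H^2_{dR}(X_n)(1)$. By \eqref{e:pair} the inclusion $F^1\subset F^0$ extends from this case to all $z$. The filtration does not change if the same integer is added to $x$ and $z$. We have $\deg_xN(z)=h(x)-h(-x)$, which has mean zero.

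\begin{rem}\label{r:jump}
Fix $z$ and let $x$ increase. The space $F^1(x,z)$ gains one vector exactly at the points of $\alpha+\Z$, and loses one exactly at the points of $\beta+\Z$. The intersection of the spaces $F^1(x,z)$ with $\alpha<x+i<\beta$ is the line spanned by $v_{z+i}$. Indeed these statements involve at most $\lfloor\chi\rfloor+1$, respectively $2\lceil\chi\rceil-1$, consecutive vectors, and both numbers are at most $d$ by \eqref{e:chi}.
\end{rem}

\begin{prop}\label{p:stable}
There are $R_0,\varepsilon_0>0$ with the following property. Let $z$ be an element of an extension field of $K$, transcendental over $K$, and let $W$ be a proper nonzero subspace of $N(z)$ over that field. Then the mean of $\deg_xW$ on any interval of length at least $R_0$ is at most $-\varepsilon_0$.
\end{prop}
\begin{proof}
Put $w=\dim W$ and $\delta_k(i)=\dim(W\cap\langle v_{z+i},\ldots,v_{z+i+k-1}\rangle)$. Any $d$ consecutive vectors are independent, so for $1\leq k\leq d-1$
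$$\delta_{k+1}(i)+\delta_{k-1}(i+1)\geq\delta_k(i)+\delta_k(i+1).$$
Let $\bar\delta_k$ be the mean of $\delta_k$ on $R$ consecutive integers. Then $k\mapsto\bar\delta_k$ is convex up to $O(1/R)$, and $\bar\delta_d=w$. By Lemma \ref{l:basis} the set $\{i:v_{z+i}\in W\}$ contains no arithmetic progression of length $d$. Szemer\'edi's theorem \cite{Sz} gives $\bar\delta_1=o(1)$ as $R\to\infty$. Hence
$$\bar\delta_k\leq\frac{k-1}{d-1}\,w+o(1),\qquad 1\leq k\leq d,$$
where the error depends only on $R$ and $d$. So the mean of $\dim(W\cap F^1(x,z))$ on an interval of length $R$ is at most $\gamma w+o(1)$, where $\gamma=\max(\chi-1,0)/(d-1)$. The same applies to $W^\perp\subset N(-z)$. Now
$$\deg_xW=\dim(W\cap F^1(x,z))+\dim(W^\perp\cap F^1(-x,-z))-h(-x),$$
so the mean of $\deg_xW$ is at most $d\gamma-\chi+o(1)$. The number $d\gamma-\chi$ equals $-\chi$ if $\chi\leq1$, and $(\chi-d)/(d-1)$ otherwise. It is negative by \eqref{e:chi}.
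\end{proof}

\section{Frobenius along the tower}\label{s:frob}
\subsection{Interpolation.}
Let $Y$ be a smooth projective compactification of $\E_U$ over $K$, with simple normal crossings boundary $Z$, such that $t:Y\to\PP^1$ is a morphism.

\begin{defi}
A prime $p\geq5$ is {\it good} if it is unramified in $K$ and the following holds at each place above $p$. The pair $(Y,Z)$ extends to a smooth projective scheme with a relative simple normal crossings divisor, and $t$ extends to a morphism to $\PP^1$ which is a unit outside this divisor.
\end{defi}

All but finitely many primes are good, and we assume that $p$ is good for the fibrations under consideration. Let $q$ be a power of $p$ such that all residue fields of $K$ above $p$ embed in $\mathbb F_q$. Fix an embedding $\kappa:K\to\Qb_p$. For $z\in\Z_p$ we use it to regard $N(z)$ as a vector space over $\Qb_p$.

Let $p\nmid n$. The normalization of the model of $Y$ in $t^{1/n}$ is a tame Kummer cover. Its toric resolution is a smooth proper model of a surface $Y_n$ birational to $X_n$, with relative normal crossings boundary $Z_n$. So $H^2_{dR}(Y_n)\otimes_\kappa\Qb_p$ carries a linear crystalline $q$-Frobenius, which preserves the span of the boundary classes. On the quotient it induces isomorphisms $N(k/n)\to N(qk/n)$ for $12k/n\notin\Z$.

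\begin{prop}\label{p:frob}
After adding to $\Xi$ finitely many cosets of $\Z$ in $\Z_p$, there are isomorphisms $\Phi:N(z)\to N(qz)$, for $z\in\Z_p\setminus\Xi$, with the following properties. They depend only on $z$ modulo $\Z$. Their matrices in the bases $(v_{z+i})_{0\leq i<d}$ and $(v_{qz+i})_{0\leq i<d}$ are continuous in $z$. For rational $z$ they are the crystalline Frobenius.
\end{prop}
\begin{proof}
Let $\mathcal O$ be the ring of integers of the completion of $K$ given by $\kappa$. Fix $z_0\in\Z$ and put $\Lambda=\mathcal O\langle w\rangle$, $z=z_0+pw$. The logarithmic connection $d+z\,dt/t$ on $(\PP^1,0+\infty)$ has zero $p$-curvature modulo $p$, so it defines a logarithmic crystal over $\Lambda$. Let $L_z$ be its pull-back to the reduction of $(Y,Z)$. The crystalline cohomology $C_z$ of $L_z$ is computed by the logarithmic de Rham complex \cite[Theorems 6.2 and 6.4]{Ka}. It is a perfect complex, and its formation commutes with specialization of $w$. The Frobenius of $\PP^1$ lifts to $t\mapsto t^q$, so the Frobenius pull-back of $L_z$ is $L_{qz}$. This gives a $\Lambda$-linear map $C_z\to C_{qz}$.

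Let $M$ be a common multiple of the multiplicities of the divisor of $t$ on $Y$. For generic $z$, or for $z$ specialized outside $\frac1M\Z$, no residue of the connection is a nonzero integer. In characteristic zero the logarithmic complex then computes the twisted cohomology of $\E_U$ \cite[II.3 and II.6]{D1}. In degree two this is $H(z)$, by the Leray spectral sequence. Complete $(v_{z+i})$ and $(v_{qz+i})$ to bases of $H(z)$ and $H(qz)$ over the fraction field of $\Lambda$. We get a matrix with entries in this field. A nonzero element of $\Lambda$ has finitely many zeros, so the matrix is continuous and specializes correctly outside a finite set.

Let $z=k/n$. Sending the generator to $u^k$ identifies the pull-back of $L_z$ to $Y_n$ with $\mathcal O(-\operatorname{div}u^k)$, a subcrystal of $\mathcal O(mZ_n)$ for large $m$. This respects Frobenius, as one checks on the $u$-line. The limit over $m$ of the rational cohomology groups of the $\mathcal O(mZ_n)$ is the de Rham cohomology of $Y_n\setminus Z_n$. It contains $H(z)$, and receives a Frobenius equivariant map from $H^2_{dR}(Y_n)$. So our map restricts to the crystalline Frobenius on $N(z)$.

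Thus, for infinitely many $z$ in each residue disc, the map sends $N(z)$ isomorphically onto $N(qz)$ and agrees with the map for $z+1$. The same then holds for all $z$ outside a finite set.
\end{proof}

\subsection{Frobenius sets.}
Let $e\in\{1,2\}$. Let $\lambda,\lambda'$ be affine forms in $e$ variables, with nonzero integral linear parts and with constant terms in $\frac1{q-1}\Z$. For $s\in\Z_p^e$ we let $\N(s)$ be one of the spaces
$$\textstyle\bigwedge^wN(\lambda s),\qquad \bigwedge^w\mathfrak{sl}(N(\lambda s)),\qquad \operatorname{Hom}(N(\lambda s),N'(\lambda's)),$$
where $N'$ belongs to a second fibration and $\Xi$ is chosen for both. Let $\G(s)\subset\PP(\N(s))$ be the Grassmannian in the first two cases, and the whole space in the third. Proposition \ref{p:frob} gives projective linear isomorphisms $\Phi:\G(s)\to\G(qs)$.

For $x\in\R^e$ the filtrations $F(\lambda x,\lambda s)$ and $F'(\lambda'x,\lambda's)$ induce a filtration of $\N(s)$. For $W\in\G(s)$, let $\deg_xW$ be the index of the smallest step containing the line $W$. For a Pl\"ucker line this is the degree of the corresponding subspace. Note that $\deg_xW\geq k$ is a linear condition on $W$. Choose $b\geq1$ such that the filtration is constant for $x$ in each open cell of the grid $b^{-1}\Z^e$.

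We call $s$ {\it generic} if its coordinates are algebraically independent over $\Q$ and $q^j\lambda s,\,q^j\lambda's\notin\Xi$ for all $j\geq0$. Almost every $s$ is generic, and $qs$ is generic if $s$ is.

\begin{defi}
A {\it Frobenius set} is a nonempty finite set $\Omega$ with a permutation $\pi$, points $s_\tau\in(\Z_{(p)}/\Z)^e$ and elements $W_\tau\in\G(s_\tau)$ for $\tau\in\Omega$, such that
$$s_{\pi\tau}=qs_\tau,\qquad W_{\pi\tau}=\Phi W_\tau .$$
We write $\deg W_\tau$ for the degree at $x=s=s_\tau$. A sequence of Frobenius sets is {\it equidistributed} if the orders of $\lambda s_\tau$ and $\lambda's_\tau$ tend uniformly to infinity, and the mean of $\exp(2\pi i\,a\cdot s_\tau)$ on $\Omega$ tends to zero for every nonzero $a\in\Z^e$.
\end{defi}

\begin{prop}\label{p:transfer}
Let $f:\Z\to\R$ be nondecreasing and let $R>0$, $c\in\R$. Suppose that, for every generic $s$ and every $W\in\G(s)$, the mean of $f(\deg_xW)$ on any coordinate cube of side at least $R$ is at most $c$. Then along any equidistributed sequence of Frobenius sets
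$$\limsup\frac1{|\Omega|}\sum_{\tau\in\Omega}f(\deg W_\tau)\leq c .$$
\end{prop}
\begin{proof}
Choose $Q=q^l\geq bR$ with $l\geq1$, and put
$$\psi_j(x,s,W)=f(\deg_{Q^jx}\Phi^{lj}W),\qquad S_m(x,s)=\max_{W\in\G(s)}\sum_{j=1}^m\psi_j(x,s,W).$$

{\it Step 1: uniformly for generic $s$, we have $\int_{[0,1]^e}S_m(x,s)\,dx\leq cm+o(m)$.}
Fix $s$ and let $x$ be uniformly distributed in $[0,1]^e$. Let $\mathcal F_j$ be the $\sigma$-algebra generated by the cell which contains $Q^jx$. These algebras increase with $j$, and $\psi_j$ is $\mathcal F_j$-measurable.

Let $\nu=\dim\N(s)$. A {\it strategy} is a set of at most $\nu$ pairs $(i,k)$, where $1\leq i\leq m$ and $k$ is one of the finitely many possible degrees. There are $O(m^\nu)$ strategies. Given one, let $Z_j$ be the set of $W\in\G(s)$ such that $\deg_{Q^ix}\Phi^{li}W\geq k$ for all its pairs $(i,k)$ with $i<j$. Let $Y_j$ be the minimum of $\psi_j$ on $Z_j$, with $Y_j=c$ if $Z_j$ is empty.

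The set $Z_j$ is determined by $\mathcal F_{j-1}$. Given $\mathcal F_{j-1}$, the point $Q^jx$ is uniformly distributed in a cube of side $Q/b\geq R$. We apply the hypothesis at $Q^js$ to the image under $\Phi^{lj}$ of any one element of $Z_j$, and get $\mathbb E(Y_j\mid\mathcal F_{j-1})\leq c$. The $Y_j$ are bounded, so by Azuma's inequality
$$\operatorname{Prob}\Big(\sum_{j=1}^mY_j>cm+m^{2/3}\Big)\leq\exp(-c_1m^{1/3}),$$
with $c_1>0$ independent of $s$ and of the strategy. Hence, outside a set of $x$ of measure $o(1)$, we have $\sum Y_j\leq cm+m^{2/3}$ for all strategies at once.

Given $x$ and $W$, we now build a strategy by letting $j$ run from $1$ to $m$. Whenever $\psi_j(x,s,W)>Y_j$, we add the pair $(j,\deg_{Q^jx}\Phi^{lj}W)$. The sets $Z_j$ contain $W$, and they are cut out on $\G(s)$ by a decreasing chain of linear subspaces. Each addition makes $Z_{j+1}\neq Z_j$, so there are at most $\nu$ additions. For this strategy $\sum\psi_j(x,s,W)\leq\sum Y_j+O(1)$. This proves Step 1.

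{\it Step 2: equidistribution.} Represent $s_\tau$ in $[0,1)^e$. Since $\pi$ is a permutation,
\begin{equation}\label{e:avg}
\sum_\tau f(\deg W_\tau)=\frac1m\sum_\tau\sum_{j=1}^m\psi_j(s_\tau,s_\tau,W_\tau)\leq\frac1m\sum_\tau S_m(s_\tau,s_\tau).
\end{equation}
The compact group $\Sigma=(\R^e\times\Z_p^e)/\Z^e$ has character group $\Z[1/p]^e$. The family $(s_\tau)$ is invariant under multiplication by $q$. So Weyl's criterion shows that the points $(s_\tau,s_\tau)$ equidistribute in $\Sigma$.

Fix $m$. Remove from $\Sigma$ the points where $Q^mx$ lies on a wall of the grid, and those where $q^j\lambda s$ or $q^j\lambda's$ lies in $\Xi$ for some $j\leq lm$. The remaining subspace $\Sigma_m$ has full measure. A proportion tending to one of the points $(s_\tau,s_\tau)$ lies in it, because the walls form a closed null set and the orders of $\lambda s_\tau$, $\lambda's_\tau$ tend to infinity.

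The function $S_m$ is bounded and upper semicontinuous on $\Sigma_m$. Indeed, in the bases given by the $v_{z+i}$, the variety $\G(s)$ is a fixed projective variety. An inequality $S_m\geq c'$ says that one of finitely many linear systems has a solution on it. Locally on $\Sigma_m$ these systems have continuous coefficients, and by elimination theory solvability is a closed condition on the coefficients. Therefore the upper limit of the mean of $S_m(s_\tau,s_\tau)$ is at most $\int_\Sigma S_m$. By Step 1 this is at most $cm+o(m)$. We conclude by \eqref{e:avg}, letting $m\to\infty$.
\end{proof}

\begin{cor}\label{c:transfer}
Suppose that $\deg W_\tau\geq0$ for all $\tau$ in an equidistributed sequence of Frobenius sets. Then for every integer $R\geq1$ there are a generic $s$, an element $W\in\G(s)$ and a cube of side $R$ with integral vertices, on which $\deg_xW\geq0$ for almost all $x$.
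\end{cor}
\begin{proof}
Otherwise, for all generic $s$ and all $W$, each such cube contains a cell on which $\deg_xW<0$. Let $f$ be the indicator function of the nonnegative integers. The mean of $f(\deg_xW)$ on any sufficiently large cube is at most $1-\frac12(bR)^{-e}$. This contradicts Proposition \ref{p:transfer}.
\end{proof}

\subsection{Frobenius sets coming from Galois representations.}\label{ss:galois}
Let $r$ have order $n$ prime to $p$, with $n$ large, and let $L\supset K(\mu_n)$ be a number field. For an embedding $\tau:L\to\Qb_p$, let $D_\tau$ be the $\tau$-component of Fontaine's functor $D_{dR}$ at the place of $L$ defined by $\tau$. Define $k_\tau\in(\Z/n\Z)^*$ by $\iota(\zeta)=\tau(\zeta)^{k_\tau}$ for $\zeta\in\mu_n$. By the comparison theorem \cite{F2} for $Y_n$, the representation $T(r)$ is crystalline. If $\tau$ extends $\kappa$, then $D_\tau T(r)=N(k_\tau r)$ with its Hodge filtration.

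\begin{lemma}\label{l:galois}
Let $W\subset T(r)$ be stable under $\operatorname{Gal}(\Qb/L)$, and put $W_\tau=D_\tau W$.
\begin{itemize}
\item[i)] The embeddings $\tau$ extending $\kappa$, with $s_\tau=k_\tau r$, form a Frobenius set for $e=1$ and $\lambda s=s$.
\item[ii)] Any sequence of these sets with $n\to\infty$ is equidistributed.
\item[iii)] The sum of $\deg W_\tau$ over all embeddings $\tau$ of $L$ is zero.
\end{itemize}
\end{lemma}
\begin{proof}
i) At a place of $L$ above $\kappa$, let $L_0$ be the maximal unramified subfield of the completion, and let $\sigma$ be its $q$-Frobenius. The space $W_\tau$ is the component of $D_{cris}(W)$ at the restriction $\tau_0$ of $\tau$ to $L_0$. The $q$-Frobenius of $D_{cris}$ maps the component at $\tau_0$ onto the one at $\tau_0\sigma^{-1}$, and it does so by $\Phi$. All $\tau_0$ have the same number of extensions $\tau$, so $\tau_0\mapsto\tau_0\sigma^{-1}$ lifts to a permutation $\pi$.

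ii) Let $K\cap\Q^{ab}\subset\Q(\mu_M)$. The mean of $\exp(2\pi i\,as_\tau)$ is an average of means of the conjugates over $\Q(\mu_M)$ of roots of unity of some order $n'\geq n/|a|$. The trace of such a root from $\Q(\mu_M,\mu_{n'})$ to $\Q(\mu_M)$ is zero or a root of unity. So the mean has absolute value at most $\varphi(M)/\varphi(n')$.

iii) The determinant of the representation of $\operatorname{Gal}(\Qb/\Q)$ induced by $W$ is de Rham. Hence it is a power of the cyclotomic character times a character of finite order. It is pure of weight zero, so the power is zero. Up to sign, this power is $\sum_\tau\deg W_\tau$.
\end{proof}

The functors $D_\tau$ commute with tensor operations. So i) also holds for stable subspaces of $\mathfrak{sl}(T(r))$, and for stable lines in $\operatorname{Hom}(T(r),T'(r'))$. In the last case $n$ is a common denominator of $r$ and $r'$, and $(r,r')$ is replaced by $(k_\tau r,k_\tau r')$.

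\section{Irreducibility of the eigenspaces}\label{s:irr}

\begin{theorem}\label{t:irr}
Let $\E$ be a primitive non-isotrivial fibration and let $p$ be a good prime. There is $n_0$ such that, if the order of $r$ is prime to $p$ and at least $n_0$, then $T(r)$ is irreducible and nontrivial under every open subgroup of the Galois group.
\end{theorem}
\begin{proof}
Suppose that, for infinitely many $r$, some open subgroup preserves a proper nonzero subspace $W\subset T(r)$. We can assume that $\dim W$ is constant. For each $\kappa$, Lemma \ref{l:galois} gives an equidistributed sequence of Frobenius sets. By Proposition \ref{p:stable}, we can apply Proposition \ref{p:transfer} with $f(k)=k$ and $c=-\varepsilon_0$. So the sum of $\deg W_\tau$ over the $\tau$ extending $\kappa$ is eventually negative. Adding over the finitely many $\kappa$ contradicts Lemma \ref{l:galois} iii).

By equidistribution, $h(k_\tau r)>0$ for some $\tau$ once the order is large. So $T(r)$ has a nonzero Hodge--Tate weight, and no open subgroup acts trivially.
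\end{proof}

\section{Isogenies and the Tate conjecture}\label{s:isog}

\begin{theorem}\label{t:isog}
Let $\E$, $\E'$ be primitive non-isotrivial fibrations over a number field, and let $p$ be good for both. There is $n_0$ with the following property. Let $r$, $r'$ have orders prime to $p$, at least one of them being $\geq n_0$. Then every nonzero Galois homomorphism $T(r)\to T'(r')$ is geometric.
\end{theorem}
\begin{proof}
We first treat the case where both orders are large. By Theorem \ref{t:irr}, a nonzero Galois homomorphism is then an isomorphism, unique up to a scalar. So it suffices to take a sequence $(r_i,r_i')$ with both orders tending to infinity and $T(r_i)\simeq T'(r_i')$, and to find a geometric isomorphism for infinitely many $i$. Note that $d=d'$.

{\it Step 1: choice of $\lambda$ and $\lambda'$.} Suppose that the order of $br_i-ar'_i$ tends to infinity for every nonzero $(a,b)\in\Z^2$. Then we take $e=2$, and $\lambda,\lambda'$ the two coordinates. Otherwise, on a subsequence, $br_i-ar_i'$ is constant for some coprime $a,b$, both nonzero. We can then write
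$$r_i=a\rho_i+c,\qquad r_i'=b\rho_i+c',$$
with fixed $c,c'\in\Z_{(p)}$, and with $\rho_i\in\Z_{(p)}/\Z$ of order tending to infinity. We take $e=1$, $\lambda s=as+c$ and $\lambda's=bs+c'$. We adjoin $e^{2\pi ic}$ and $e^{2\pi ic'}$ to $K$, which keeps $p$ good, and we enlarge $q$ accordingly.

In both cases let $\kappa=\iota|_K$. By Section \ref{ss:galois} the isomorphisms give Frobenius sets in $\operatorname{Hom}(N,N')$. They are equidistributed, by the estimate in the proof of Lemma \ref{l:galois} ii). Each $W_\tau$ is spanned by an isomorphism of filtered spaces. Hence $\deg W_\tau\geq0$, and by equidistribution $h(\lambda x)=h'(\lambda'x)$ for almost all $x$. In particular $\chi=\chi'$.

{\it Step 2: one map preserving many filtrations.} Corollary \ref{c:transfer} gives a generic $s$ and a nonzero map $g:N(\lambda s)\to N'(\lambda's)$ which preserves the filtrations for almost all $x$ in a cube. The cube has integral vertices, and its side $R$ is as large as we like. On it,
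$$\deg_{\lambda x}N(\lambda s)\leq\deg_{\lambda x}\ker g+\deg_{\lambda'x}\operatorname{im}g .$$
The left side has mean zero. If $g$ were not invertible, the right side would have negative mean by Proposition \ref{p:stable}. So $g$ is invertible, and comparing dimensions we get
\begin{equation}\label{e:match}
gF^1(\lambda x,\lambda s)=F'^1(\lambda'x,\lambda's).
\end{equation}

{\it Step 3: comparison of the jumps.} We use Remark \ref{r:jump}. If $e=2$, moving the first coordinate changes only the left side of \eqref{e:match}, which is impossible. So $e=1$. As $x$ increases, the left side gains a vector at points spaced by $1/|a|$, and the right side at points spaced by $1/|b|$. Hence $|a|=|b|=1$.

Replacing $\E'(t)$ by $\E'(1/t)$ if necessary, we have $r_i'=r_i+c'$ for a constant $c'$. We repeat Steps 1 and 2 with $\lambda s=s$ and $\lambda's=s+c'$. Now \eqref{e:match} gives $\alpha'\equiv\alpha+c'$ modulo $\Z$. The same argument for the dual isomorphisms $T(-r_i)\simeq T'(-r'_i)$ gives $\alpha'\equiv\alpha-c'$. So $c'\in\frac12\Z$, and we can choose the representative $c'=\alpha'-\alpha$.

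Put $\E''=\E'^{\,1,1,c'}$. It has the same $\alpha$ and $\beta$ as $\E$, and $v''_z=v'_{z+c'}$. By \eqref{e:match} and the second statement of Remark \ref{r:jump}, there are nonzero scalars $\mu_k$ such that
$$g\,v_{s+k}=\mu_kv''_{s+k}$$
for all $k$ in an interval of length $R-O(1)$.

{\it Step 4: construction of the isogeny.} Applying $g$ to \eqref{e:rec} gives
$$\mu_{k+d}\,c''_j(s+k)=\mu_{k+j}\,c_j(s+k).$$
Since $s$ is transcendental, $c_j=0$ if and only if $c''_j=0$. By Lemma \ref{l:rec}, the number $1$ is an integral combination of the $d-j$ with $c_j\neq0$. So there is $\rho\in K(z)^*$, a fixed product of translates of the $(c_j/c_j'')^{\pm1}$, such that $\mu_{k+1}/\mu_k=\rho(s+k)$ except within a bounded distance of the ends of the interval. For large $R$, the transcendence of $s$ now gives the identities
\begin{equation}\label{e:twist}
c_j(z)=\rho(z+j)\cdots\rho(z+d-1)\,c_j''(z),\qquad 0\leq j<d .
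\end{equation}
Take $j=0$. By Lemma \ref{l:rec}, $d$ times the divisor of $\rho$ is zero in $\Z[\Qb/\Z]$. Hence $\rho(z)=a_0^{-1}\eta(z+1)/\eta(z)$ for some $a_0\in\Qb^*$ and $\eta\in\Qb(z)^*$.

By \eqref{e:twist}, the vectors $a_0^{-k}\eta(z+k)v''_{z+k}$ satisfy the same recurrence as the $v_{z+k}$. The vectors $a_0^{-k}v''_{z+k}$ satisfy the recurrence of the fibration $\E''(a_0t)$. So, over $\Qb(z)$, the space $N(z)$ with its shift is isomorphic to that of $\E''(a_0t)$. Their unique simple $\D$-submodules are isomorphic, and hence so are the local systems. Thus $\E$ is isogenous to $\E''(a_0t)\simeq\E'^{\,a_0,1,c'}$. This gives geometric isomorphisms $T(r_i)\to T'(r_i')$.

{\it Step 5: the case where only one order is large.} Let $n_1$ be a bound for Theorem \ref{t:irr} and for the case already proved, valid for the pairs $(\E,\E')$, $(\E,\E)$ and $(\E',\E')$. Consider the finitely many $T'(r')$ with $r'$ of order less than $n_1$. Up to Galois isomorphism they have finitely many subquotients which are irreducible under all open subgroups. Each of these is isomorphic to at most four of the $T(r)$ with $r$ of order prime to $p$ and at least $n_1$. Indeed two such indices differ by a sign and an element of $\frac12\Z$. For $r$ of large order there is therefore no nonzero Galois homomorphism, in either direction, between $T(r)$ and these $T'(r')$. The same holds with $\E$ and $\E'$ exchanged.
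\end{proof}

A {\it Tate class} is an element of $H^{2k}(-,\Q_p(k))$ fixed by an open subgroup of the Galois group. The Tate conjecture says that it is a combination of classes of algebraic cycles defined over $\Qb$.

\begin{cor}\label{c:tate}
Let $\E$, $\E'$, $p$ be as in Theorem \ref{t:isog}. There is $n_0$ such that, for all $n,m$ prime to $p$, the Tate conjecture holds for $X_n\times X'_m$ if it holds for the products $X_k\times X'_l$ with $k\mid n$, $l\mid m$ and $k,l<n_0$.

In particular, suppose that $X_1$ and $X'_1$ are rational, and that all prime factors of $nm$ exceed $\max(n_0,p)$. Then the Tate conjecture holds for $X_n\times X'_m$ in every codimension, and its cohomology is a semisimple Galois representation.
\end{cor}
\begin{proof}
We may extend scalars to $\Qb_p$. The surfaces have no odd cohomology. The space $H^2(X_n)(1)$ is the sum of the span of the trivial lattice and of the $T(r)$ with $nr=0$, and the projectors are algebraic. So we can treat the K\"unneth components separately.

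Consider a component with a factor whose index has order at least $n_0$. By Theorems \ref{t:irr} and \ref{t:isog}, it contains a nonzero Tate class only if it is $\operatorname{Hom}(T(r),T'(r'))$ and the class is geometric. Such a class is algebraic: it is obtained from the graph of a rational map between two base changes, by pushing forward and applying the projectors. Every other component is a tensor product of algebraic classes and of eigenspaces pulled back from levels less than $n_0$. If $X_1$ and $X_1'$ are rational, then $T(0)$ and $T'(0)$ are spanned by divisors, which gives the last statement.
\end{proof}

\section{The image of Galois for cyclic and dihedral fibrations}\label{s:image}
We call $\E$ {\it dihedral} if it is isogenous to $\E(a/t)$ for some $a\in\Qb^*$. Let $\mathfrak g_r$ be the derived Lie algebra of the Zariski closure of the Galois image on $T(r)$. We use three known facts, in characteristic zero.

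\begin{itemize}
\item[(a)] Let $F_1,\ldots,F_m$ be $\Z$-filtrations of a complex vector space. Suppose that the sum of the degrees is zero for the whole space, and negative for every proper nonzero subspace. Then there is a Hermitian metric such that the self-adjoint operators splitting the $F_j$ have sum zero \cite{To,Kl}. The operator splitting $F$ acts as $i$ on the orthogonal complement of $F^{i+1}$ in $F^i$.
\item[(b)] Let $H\subset GL_d$, $d\geq64$, be connected and irreducible, with almost simple derived group. Suppose that a nonscalar element of $H$ has an eigenspace of codimension at most $4$. Then the derived group is $SL_d$, $SO_d$ or $Sp_d$ \cite[Theorem 7.1]{GS}.
\item[(c)] An irreducible semisimple subalgebra of $\mathfrak{sl}_d$ other than $\mathfrak{sl}_d$, $\mathfrak{so}_d$, $\mathfrak{sp}_d$ has dimension at most $\max(3d,\,d^2/4+2)$. For simple algebras this follows from the list of representations of small dimension. In the other cases the representation is a tensor product.
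\end{itemize}

\begin{theorem}\label{t:image}
Let $\E$ be a primitive non-isotrivial fibration with $d\geq64$, and let $p$ be good. Let the order of $r$ be large and prime to $p$. Then $\mathfrak g_r=\mathfrak{sl}_d$ if $\E$ is not dihedral, and $\mathfrak g_r$ is $\mathfrak{so}_d$ or $\mathfrak{sp}_d$ if $\E$ is dihedral.
\end{theorem}
\begin{proof}
By Theorem \ref{t:irr}, $\mathfrak g_r$ is semisimple and irreducible. Suppose that it has dimension $w$ for infinitely many $r$. We show that $w\geq\binom d2-1$. By (c), $\mathfrak g_r$ is then one of the three classical algebras for all but finitely many $r$.

{\it Step 1: an auxiliary group.} An open subgroup acts trivially on $\bigwedge^w\mathfrak g_r$, so the corresponding Frobenius sets have $\deg W_\tau=0$. Corollary \ref{c:transfer} gives a generic $s$ and a subspace $\mathfrak a\subset\mathfrak{sl}(N(s))$ of dimension $w$, such that $\deg_x\mathfrak a\geq0$ on an interval with integral ends and length at least $R_0$. Let $F_1,\ldots,F_m$ be the filtrations on its consecutive subintervals of length $1/12$.

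Identify $\Qb_p$ with $\C$. By Proposition \ref{p:stable} and (a), the $F_j$ are split by self-adjoint operators $h_j$ with $\sum h_j=0$. Let $\xi$ be a Pl\"ucker vector of $\mathfrak a$. It lies in the sum of the nonnegative eigenspaces of each $h_j$, and $\sum\langle h_j\xi,\xi\rangle=0$. Hence $h_j\xi=0$ for all $j$.

Let $H\subset GL(N(s))$ be the identity component of the stabilizer of $\mathfrak a$ and $\mathfrak a^\perp$. It is closed under adjoints, hence reductive, and its Lie algebra contains the $h_j$. An $H$-stable subspace $W$ has total degree $\sum\operatorname{tr}(h_j|W)=0$. So $H$ is irreducible, by Proposition \ref{p:stable}.

{\it Step 2: adjacent filtrations.} The stabilizers of $F_j$ and $F_{j+1}$ in $H$ are parabolic, so they contain a common maximal torus. Each of the two filtrations is split by a cocharacter of this torus. Let $\delta_j$ be the difference of these cocharacters, viewed in the Lie algebra. In a basis of weight vectors, all steps of both filtrations are coordinate subspaces. By Remark \ref{r:jump}, $F^1$ gains at most one basis vector and loses at most one. By duality the same holds for $F^0$. So $\delta_j$ has rank at most $4$, and it is nonzero for some $j$.

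Suppose that the derived group of $H$ is not almost simple. Then $H$ preserves a decomposition $N(s)=N_1\otimes N_2$ with $\dim N_1\geq8$ and $\dim N_2\geq2$. Each $F_j$ is the tensor product of two rational filtrations, and we normalize the one on $N_2$ to have degree zero. A diagonal operator $\delta'\otimes1+1\otimes\delta''$ with $\delta''$ nonscalar has rank at least $\dim N_1$. So each $\delta_j$ acts trivially on $N_2$, and the filtration of $N_2$ does not depend on $j$. Let $\ell$ be a line in its smallest nonzero step. Then $N_1\otimes\ell$ has nonnegative total degree, which contradicts Proposition \ref{p:stable}.

By (b), the derived group of $H$ is $SL_d$, $SO_d$ or $Sp_d$. For these groups every nonzero submodule of $\mathfrak{sl}_d$ has dimension at least $\binom d2-1$. This applies to $\mathfrak a$.

{\it Step 3: self-duality.} If $\E$ is dihedral, then $T(r)\simeq T(-r)=T(r)^\vee$, so $\mathfrak g_r\neq\mathfrak{sl}_d$. Conversely, let $\mathfrak g_r$ be orthogonal or symplectic. Then $T(r)\simeq T(-r)\otimes\psi$ for a de Rham character $\psi$. By \eqref{e:chi} we have $\chi>1$, so all the weights $-1,0,1$ occur in $T(\pm r)$ at every embedding. Thus all Hodge--Tate weights of $\psi$ vanish, and $\psi$ has finite order by class field theory. Theorem \ref{t:isog} gives an isogeny between $\E$ and $\E^{a,\epsilon,c}$ with $-r=\epsilon r+c$. As the order of $r$ is large, $\epsilon=-1$ and $c\in\Z$. So $\E$ is dihedral.
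\end{proof}

\section{Final remarks}\label{s:final}

\begin{rem}
Consider the fibration $y^2=x^3+ax+b+t+t^{-1}$ of Kuwata and Shioda, with $ab\neq0$ and four singular fibres over $\C^*$. For $n=5,6$ its base changes are the K3 surfaces with a dihedral group of symplectic automorphisms in \cite{Ga}. Here $(\alpha,\beta)=(-\frac16,\frac16)$ and $d=4$. The four singular points have sum $-2b\neq0$, so the fibration is primitive. If $r$ has order $2,\ldots,6$, no conjugate of $r$ meets $(\alpha,\beta)$. Then $T(r)$ is spanned by sections and has finite Galois image. So the lower bound on the order cannot be dropped from Theorems \ref{t:irr} and \ref{t:isog}.
\end{rem}

\begin{rem}
Our bound $n_0$ is not explicit, and it depends on the fibrations and on $p$. We do not treat orders divisible by $p$. The results concern Galois representations: they do not determine the Hodge classes on $X_n\times X'_m$, and they leave open the question of Shafarevich for K3 surfaces. It would be interesting to know whether $n_0$ can be bounded in terms of $d$ alone.
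\end{rem}

\end{document}
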